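\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\btm}{bot}
\newcommand{\nc}[1]{\langle #1\rangle}
\newcommand{\sam}[2]{\{#1,#2\}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
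\newcommand{\Sph}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ncl}{\mathcal{N}}

\title{On nullity classes of finite complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bousfield proved that the nullity class of a finite $p$-torsion suspension is determined by its chromatic type and its connectivity. We consider the classification problem for all simply connected finite $p$-torsion complexes. In type one Bousfield's answer remains valid. In every type $n\geq 2$, and at every prime, it fails as badly as possible: every countable partially ordered set embeds into the nullity classes of one fixed type and connectivity, and equality of these classes is algorithmically undecidable. The proof attaches a finite complex to each system of bracket equations, and tests it against classifying spaces of units of matrix rings over Morava $K$-theory.

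\medskip\noindent
\textbf{Keywords}: Nullity class, unstable localization, thick subcategory theorem, Samelson product.

\medskip\noindent
\textbf{MSC}: 55P60, 55Q51, 55Q15, 03D35.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Nullity classes}

Given two spaces $A$ and $B$, one can ask whether $A$ can be built out of $B$. All our spaces are pointed and connected, and we allow two building operations:
\begin{itemize}
\item forming pointed homotopy colimits;
\item passing from the base and the fibre of a fibration to its total space.
\end{itemize}
This question can be phrased in terms of mapping spaces. A space $Y$ is called \emph{$A$-null} if $\Map_*(A,Y)$ is weakly contractible, and one writes
\[
\nc{A}\leq\nc{B}
\]
if every $B$-null space is $A$-null. This holds exactly when $A$ can be built from $B$ in the above sense \cite{Cha,DF}. The equivalence class $\nc A$ for this preorder is the \emph{nullity class}, or unstable Bousfield class, of $A$.

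For $p$-local finite spectra the corresponding classification problem is solved by the thick subcategory theorem of Hopkins and Smith \cite{HS}: the only invariant is the chromatic type. Bousfield \cite{Bou} deduced an unstable version, according to which the nullity class of a finite $p$-torsion \emph{suspension} is determined by its type and its connectivity. This result underlies the construction of the $v_n$-periodic localizations of spaces.

Bousfield's theorem leaves open the classification for finite complexes which are not suspensions. If fundamental groups are allowed, the problem contains the combinatorial theory of perfect groups. The case of interest is therefore that of simply connected complexes. Here one might hope for a manageable answer. A simply connected finite $p$-torsion complex has finite homotopy groups, homotopy equivalence of such complexes is decidable \cite{Bro}, and a single suspension brings any of them into the range of Bousfield's theorem.

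\subsection{The universality theorem}

We fix a prime $p$ and introduce some terminology.

\begin{definition}
A \emph{$p$-complex} is a simply connected finite complex $A$ whose total reduced integral homology is a nonzero finite $p$-group.
\begin{itemize}
\item Its \emph{type} is the least $n$ such that the reduced Morava $K$-theory $\widetilde{K(n)}_*(A)$ is nonzero.
\item Its \emph{bottom degree} $\btm(A)$ is the least $k$ such that $\widetilde H_k(A;\ZZ)\neq0$.
\item It is a \emph{$p$-suspension} if it is the suspension of a finite connected complex.
\end{itemize}
We write $\Ncl(n,k)$ for the partially ordered set of nullity classes of $p$-complexes of type $n$ and bottom degree $k$.
\end{definition}

The set $\Ncl(n,k)$ is countable. By Bousfield's theorem it contains at most one class of a $p$-suspension, and for $n\geq1$ it contains one as soon as $k$ is large. Our main result combines Theorems \ref{thm:universal} and \ref{thm:undecidable} with Proposition \ref{prop:typeone}.

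\begin{thm*}
The set $\Ncl(1,k)$ has exactly one element for every $k\geq2$. If $X$ is a $p$-suspension of type $n\geq2$ and bottom degree $k$, then the following hold:
\begin{enumerate}
\item[i)] Every countable partially ordered set embeds into $\Ncl(n,k)$. A finite one can be realized by complexes whose suspensions are all homotopy equivalent.
\item[ii)] No algorithm decides whether a $p$-complex $A$ of type $n$ and bottom degree $k$, given as a finite simplicial complex, satisfies $\nc A=\nc X$.
\end{enumerate}
\end{thm*}

Thus there is no thick subcategory theorem for simply connected finite complexes. The nullity class is not determined by stable invariants, nor by any finite list of computable numerical invariants that are themselves invariants of the class. The following consequence should be compared with the countable chain of finite localizations of $p$-local spectra.

\begin{cor*}
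For $X$ as above there are $p$-complexes $A_1,A_2,\dots$ of type $n$ and bottom degree $k$ such that the classes $\nc{\bigvee_{i\in I}A_i}$, for $\emptyset\neq I\subseteq\mathbb N$, are pairwise distinct. After one suspension all of them become equal to $\nc{\Sigma X}$.
\end{cor*}

The proof starts from a $v_{n-1}$-self-map $\theta$ of a finite complex $V$ of type $n-1$. If $Y$ is null for the cofibre $C$ of $\theta$, the Samelson product induces a bracket on the group $\g(Y)=[V,\Omega Y]$. To a system of equations
\[
\E:\qquad x_i=\sum_{j,l}c_{ijl}\,[x_j,x_l],\qquad 1\leq i\leq r,
\]
we attach a finite complex $P(\E)$. Since Whitehead products suspend trivially, $\Sigma P(\E)$ depends only on $r$. On the other hand, $Y$ is $P(\E)$-null if and only if $\E$ has no nonzero solution in $\g(Y)$. We then construct spaces $Y$ for which $\g(Y)$ contains a matrix Lie algebra over a prescribed finite field, with dimension bounded independently of the field. What remains is linear algebra.

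\subsection{A class of examples}

Let $p\geq5$, let $V$ be a suitable highly connected mod $p$ Moore space, and let $\theta$ be an iterate of the Adams self-map. Consider the system
\[
x=[h,x],\qquad y=[y,h],\qquad h=[x,y].
\]
The associated complex $P$ has twelve cells besides the base point, and $\Sigma P$ is a wedge of three copies of $\Sigma^2C$. In particular $P$ is acyclic for $K(1)$. The equations have the nonzero solution
\[
x=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
y=\frac12\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
h=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
in $2\times2$ matrices over $\FF_p$. This solution produces an essential map from $P$ to the classifying space of the identity component of $GL_2(K(1))$. Every map from a $K(1)$-acyclic $p$-suspension to that space is null-homotopic. Hence $P$ cannot be built from such suspensions. Any other system with a nonzero matrix solution gives an example of the same kind.

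\subsection{Earlier work}

The closest earlier work known to us is that of Langsetmo and Stanley \cite{LS}, who constructed $K$-theory equivalences which are not $v_1$-periodic equivalences. The idea of perturbing a periodic self-map by a stably trivial term goes back to their paper, and we claim no priority for the mere existence of a class outside Bousfield's list. Our contribution is the translation of nullity into the solvability of equations, at all primes and heights, and the resulting universality and undecidability.

The appearance of Lie algebras is explained by the theorem of Heuts \cite{Heu}, which identifies $v_n$-periodic spaces with $T(n)$-local spectral Lie algebras. From that point of view our complexes are analogues of the acyclic presentation complexes of perfect groups, whose nullity classes were studied by Berrick and Casacuberta \cite{BC}. Our proofs use neither of these results.

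\section{Preliminaries}

We collect here the results from the literature on which the argument depends. They concern:
\begin{itemize}
\item finite spectra, Morava $K$-theory and the nullity classes of suspensions;
\item Samelson products and finitely presented Lie algebras.
\end{itemize}

\subsection{Chromatic homotopy theory}

\begin{theorem}[{\cite[Theorem 9.15]{Bou}}]\label{thm:bousfield}
Let $A$ and $B$ be $p$-suspensions. Then $\nc A\leq\nc B$ if and only if $\type(A)\geq\type(B)$ and $\btm(A)\geq\btm(B)$.
\end{theorem}

A finite spectrum of type $m$ has nonzero $K(j)$-homology for every $j\geq m$ \cite{Rav}. We use the periodicity theorem in the following form.

\begin{theorem}[\cite{HS}]\label{thm:periodicity}
Let $Q$ be a $p$-local finite spectrum of type $m\geq1$. There is a map $f\colon\Sigma^dQ\to Q$, with $d>0$ even, such that $K(m)_*f$ is multiplication by a power of $v_m$, and $K(j)_*f=0$ for $j\neq m$.
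\end{theorem}

\begin{theorem}[\cite{Dev}, \cite{Bur}]\label{thm:ring}
For every $m\geq1$ there is a finite $p$-torsion spectrum $Q$ of type $m$ with a unital, homotopy associative and homotopy commutative multiplication.
\end{theorem}

In fact Burklund constructs $\mathbb E_2$-structures on generalized Moore spectra of every type.

We choose an $\mathbb E_1$-ring structure on $K(m)$; see \cite{Ang}. Its homotopy ring is the graded field $\FF_p[v_m^{\pm1}]$, so every $K(m)$-module is free. For a finite field $F$ of characteristic $p$, let $\Sph_F$ be the $\mathbb E_\infty$-ring which is \'etale over the $p$-complete sphere and has $\pi_0\Sph_F=W(F)$ \cite[Theorem 7.5.0.6]{HA}. Then
\[
K_F:=K(m)\wedge\Sph_F
\]
is an $\mathbb E_1$-algebra over $\Sph_F$ with homotopy ring $F[v_m^{\pm1}]$.

\subsection{Samelson products and Lie algebras}

For $x\in[U,\Omega Y]$ and $y\in[U',\Omega Y]$ we write $\sam xy\in[U\wedge U',\Omega Y]$ for the Samelson product. Its pullback to $U\times U'$ is the commutator of the pullbacks of $x$ and $y$. It is natural in $U$, $U'$ and $Y$. The following facts are standard; see \cite{Ark} or \cite[Chapter 6]{Nei}.

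\begin{lemma}\label{lem:samelson}
Let $V$ be a suspension, so that the groups $[V^{\wedge i},\Omega Y]$ are abelian for $i\geq1$. Let $\tau$ be the transposition of $V\wedge V$, and let $\sigma(a\wedge b\wedge c)=b\wedge c\wedge a$ on $V^{\wedge3}$. For $x,y,z\in[V,\Omega Y]$ the following hold:
\begin{enumerate}
\item[i)] The product $\sam xy$ is additive in each variable, and $\sam yx\circ\tau=-\sam xy$.
\item[ii)] We have $\sam{\sam xy}z+\sam{\sam yz}x\circ\sigma+\sam{\sam zx}y\circ\sigma^2=0$.
\item[iii)] The adjoint $\Sigma(V\wedge V)\to Y$ of $\sam xy$ has null-homotopic suspension.
\end{enumerate}
\end{lemma}

\begin{theorem}[\cite{Bok72}]\label{thm:bokut}
There is a finitely presented Lie algebra over $\FF_p$ with unsolvable word problem.
\end{theorem}

\section{The main theorem}

Until Subsection \ref{subsec:typeone} we fix a $p$-suspension $X$ of type $n\geq2$ and bottom degree $k$, and we put $m=n-1$.

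\subsection{The complex of a system of equations}

We begin by desuspending the dual of a finite ring spectrum.

\begin{lemma}\label{lem:V}
There are an even integer $N>0$, a simply connected finite suspension $V$, and maps
\[
\theta\colon S^N\wedge V\to V,\qquad
\delta\colon S^N\wedge V\to V\wedge V,\qquad
u\colon V\to S^N
\]
with the following properties:
\begin{enumerate}
\item[(V1)] The identity of $V$ has $p$-power order in $[V,V]$. The cofibre $C$ of $\theta$ is a $p$-suspension of type $n$, and $\btm(C)\geq k$.
\item[(V2)] We have $\tau\delta\simeq\delta$ and $\delta(1\wedge\theta)\simeq(\theta\wedge1)(1\wedge\delta)$. The map
\[
\delta_3=(\delta\wedge1)(1\wedge\delta)\colon S^N\wedge S^N\wedge V\to V^{\wedge 3}
\]
satisfies $\sigma\delta_3\simeq\delta_3$.
\item[(V3)] We have $(u\wedge u)\delta\simeq1\wedge u$, and $K(m)_*u$ is surjective.
\item[(V4)] There is a power $t\in\pi_NK(m)$ of $v_m$ such that $\overline{u\theta}=t\cdot\overline{1\wedge u}$ in $\widetilde{K(m)}{}^N(S^N\wedge V)$. Here a bar denotes the cohomology class defined by a map to a sphere.
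\end{enumerate}
\end{lemma}

\begin{proof}
Choose $Q$ as in Theorem \ref{thm:ring} and $f$ as in Theorem \ref{thm:periodicity}. Let $v\in\pi_dQ$ be the composite of $f$ with the unit. The Hurewicz image of $v$ is a power of $v_m$ in $K(m)_*Q$, and is zero in $K(j)_*Q$ for $j\neq m$. Hence multiplication by any positive power of $v$ has a cofibre of type $m+1=n$.

Let $D$ be the Spanier--Whitehead dual of $Q$, and choose $a$ such that $D$ has cells in dimensions between $-a$ and $a$. Let $N$ be a multiple of $d$ which is large compared with $a$, $d$ and $k$. By the Freudenthal theorem, $\Sigma^{N-1}D$ is the suspension spectrum of a simply connected finite complex $V'$ with the same cells. Moreover, the dual of multiplication by $v$ is realized by a map $S^d\wedge V'\to V'$. Composing $N/d$ suspensions of this map gives $\theta'\colon S^N\wedge V'\to V'$. Put $V=V'\wedge S^1$ and $\theta=\theta'\wedge S^1$. Duality preserves types, and $[V,V]$ is in the stable range, so (V1) holds.

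Let $\delta$ and $u$ realize the duals of the multiplication and the unit of $Q$. These maps, and all the homotopies in (V2) and (V3), lie in the stable range. For the homotopy involving $\theta$, for instance, the source has dimension at most $3N+a$ and the target is $(2N-2a-1)$-connected. The homotopies are therefore consequences of the commutativity, associativity and unitality of $Q$. No signs occur because $N$ is even. The unit of the nonzero ring $K(m)_*Q$ is nonzero, so dually $K(m)_*u$ is surjective. Finally, (V4) is dual to the statement that the Hurewicz image of $v^{N/d}$ is $t\cdot1$ for a power $t$ of $v_m$.
\end{proof}

We fix these data. By Theorem \ref{thm:bousfield} we have $\nc{X\vee C}=\nc X$.

\begin{definition}\label{def:bracket}
We call a space $Y$ \emph{periodic} if it is $C$-null. In this case
\[
\theta^*\colon\Map_*(V,Y)\to\Map_*(S^N\wedge V,Y)
\]
has contractible fibre over the constant map, and so induces an isomorphism on $\pi_i$ for all $i\geq1$. We put $\g(Y)=[V,\Omega Y]$, and define $[x,y]\in\g(Y)$ by the equation
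\[
[x,y]\circ\theta=\sam xy\circ\delta.
\]
\end{definition}

\begin{proposition}\label{prop:lie}
Let $Y$ be periodic. Then $\g(Y)$ is annihilated by a power of $p$, and its bracket is biadditive and satisfies
\[
[x,y]=-[y,x],\qquad [[x,y],z]=[x,[y,z]]-[y,[x,z]].
\]
\end{proposition}

\begin{proof}
The first assertion follows from (V1). Biadditivity and antisymmetry follow from Lemma \ref{lem:samelson} and the homotopy $\tau\delta\simeq\delta$. Using (V2) and naturality we compute
\begin{align*}
[[x,y],z]\circ\theta(1\wedge\theta)
&=\sam{[x,y]}z\circ\delta(1\wedge\theta)\\
&=\sam{[x,y]\circ\theta}z\circ(1\wedge\delta)
=\sam{\sam xy}z\circ\delta_3.
\end{align*}
Precomposition with $\theta(1\wedge\theta)$ is injective, and $\sigma\delta_3\simeq\delta_3$. Hence Lemma \ref{lem:samelson} gives
\[
[[x,y],z]+[[y,z],x]+[[z,x],y]=0,
\]
which by antisymmetry is the second identity.
\end{proof}

\begin{definition}
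A \emph{system} $\E$ in the variables $x_1,\dots,x_r$, where $r\geq1$, is a list of equations
\[
x_i=w_i(x_1,\dots,x_r),\qquad 1\leq i\leq r,
\]
in which each $w_i$ is an integral linear combination of bracket monomials of length at least two. We may consider solutions of $\E$ in any abelian group with a biadditive bracket. The zero tuple is always a solution. We call $\E$ \emph{quadratic} if all its monomials have length two.
\end{definition}

\begin{remark}\label{rmk:quadratic}
Every system can be made quadratic by an effective procedure. Whenever $[x_j,x_l]$ occurs inside a longer monomial, replace it there by a new variable $x'$ and add the equation $x'=[x_j,x_l]$. This changes the set of solutions by a bijection preserving zero. We apply the procedure without comment whenever a quadratic system is required.
\end{remark}

\begin{construction}\label{con:P}
Let $\E$ be the quadratic system $x_i=\sum_{j,l}c_{ijl}[x_j,x_l]$ in $r$ variables. Put
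\[
W=\bigvee_{i=1}^r\Sigma V,\qquad W'=\bigvee_{i=1}^r\Sigma(S^N\wedge V),
\]
and let $\iota_i\colon V\to\Omega W$ be adjoint to the $i$-th inclusion. Let $\rho\colon W'\to W$ be the map whose $i$-th component is adjoint to
\[
\iota_i\circ\theta-\sum_{j,l}c_{ijl}\,\sam{\iota_j}{\iota_l}\circ\delta\ \in\ [S^N\wedge V,\Omega W].
\]
We denote the cofibre of $\rho$ by $P(\E)$, and we put
\[
A(\E)=X\vee C\vee P(\E).
\]
\end{construction}

\begin{theorem}\label{thm:criterion}
Let $\E$ be a quadratic system in $r$ variables. Then the following hold:
\begin{enumerate}
\item[i)] We have $\Sigma P(\E)\simeq\bigvee_{i=1}^r\Sigma^2C$. In particular $A(\E)$ is a $p$-complex of type $n$ and bottom degree $k$.
\item[ii)] A space $Y$ is $A(\E)$-null if and only if it is $(X\vee C)$-null and $\E$ has no nonzero solution in $\g(Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By part iii) of Lemma \ref{lem:samelson} we have $\Sigma\rho\simeq\bigvee\Sigma^2\theta$. Together with (V1), and the fact that $P(\E)$ is simply connected, this proves i).

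For ii) we may assume that $Y$ is $(X\vee C)$-null. The space $\Map_*(P(\E),Y)$ is the homotopy fibre of
\[
\rho^*\colon\Map_*(W,Y)\to\Map_*(W',Y)
\]
over the constant map. On loop spaces based at the constant maps, $\rho^*$ induces $(\Sigma\rho)^*\simeq(\bigvee\Sigma^2\theta)^*$, which is an equivalence because $Y$ is periodic. Thus $\rho^*$ restricts to an equivalence between the components of the constant maps. It follows that the fibre is contractible exactly when no other component of $\Map_*(W,Y)$ is sent to the component of the constant map.

A component of $\Map_*(W,Y)$ is a tuple $(x_1,\dots,x_r)\in\g(Y)^r$. By naturality, its image under $\rho^*$ has $i$-th entry
\[
x_i\circ\theta-\sum_{j,l}c_{ijl}\sam{x_j}{x_l}\circ\delta
=\Bigl(x_i-\sum_{j,l}c_{ijl}[x_j,x_l]\Bigr)\circ\theta .
\]
Since precomposition with $\theta$ is injective, all these entries vanish if and only if the tuple solves $\E$.
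\end{proof}

\subsection{Test spaces}

To distinguish the complexes $A(\E)$ we need periodic spaces whose brackets are under control.

\begin{construction}
Let $F$ be a finite field of characteristic $p$ and let $I$ be a nonempty countable set. Let $B$ be the endomorphism ring spectrum of the free right $K_F$-module on $I$. It is an $\mathbb E_1$-algebra over $\Sph_F$, it receives a diagonal ring map from $K(m)$, and
\[
\pi_*B=\End_F(F^{(I)})[v_m^{\pm1}]
\]
with $v_m$ central. The component of $1$ in $\Omega^\infty B$ is a connected $\mathbb E_1$-space under multiplication. We denote its classifying space by $Y(F,I)$.
\end{construction}

Let $s$ be nine times the number of cells of $V$.

\begin{proposition}\label{prop:test}
The space $Y=Y(F,I)$ has the following properties:
\begin{enumerate}
\item[i)] It is $(X\vee C)$-null.
\item[ii)] The group $\g(Y)$ is an $F$-vector space, and its bracket is $F$-bilinear. If $|I|=3$, then $\dim_F\g(Y)\leq s$.
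\item[iii)] There is an additive injection $j\colon\End_F(F^{(I)})\to\g(Y)$ such that $[j(b),j(b')]=j(bb'-b'b)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Subtracting $1$ identifies the pointed space $\Omega Y$ with the component of $0$ in $\Omega^\infty B$. For a connected space $Z$ we obtain
\[
\Map_*(\Sigma Z,Y)\simeq\Map_*(Z,\Omega^\infty B).
\]
Since $B$ is a $K(m)$-module, this space is contractible when $Z$ is $K(m)$-acyclic. Both $X$ and $C$ are suspensions of such spaces, which proves i).

The group $[Z,\Omega Y]$ is the multiplicative group $1+\widetilde B^0(Z)$. The reduced diagonal of the suspension $V$ is null-homotopic, so products vanish in $\widetilde B^0(V)$. Hence $x\mapsto1+x$ identifies the additive group $\widetilde B^0(V)$ with $\g(Y)$. Let $x,y\in\widetilde B^0(V)$, and let $x',y'$ be their pullbacks to $V\times V$ along the first and second projection respectively. A monomial in $x'$ and $y'$ which contains one of the letters twice factors through a reduced diagonal, and so vanishes. Therefore
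\[
(1+x')(1+y')(1-x')(1-y')=1+x'y'-y'x'.
\]
Pullback from $V\wedge V$ to $V\times V$ is injective. Writing $\wedge$ for the external product, we conclude that
\begin{equation}\label{eq:bracket}
\theta^*[x,y]=\delta^*\bigl(x\wedge y-\tau^*(y\wedge x)\bigr)=\delta^*(x\wedge y-y\wedge x).
\end{equation}

Because $B$ is an algebra over $\Sph_F$, its cohomology groups are naturally $W(F)$-modules, and external products are $W(F)$-bilinear. These groups are annihilated by $p$, so they are $F$-vector spaces. As $\theta^*$ is a linear isomorphism, \eqref{eq:bracket} shows that the bracket is $F$-bilinear. If $|I|=3$, each homotopy group of $B$ has dimension at most $9$, and induction over the cells of $V$ gives $\dim_F\widetilde B^0(V)\leq s$. This proves ii).

For $b\in\pi_0B$ put $j(b)=bt\cdot\overline u\in\widetilde B^0(V)$. By (V3) the map $K(m)\wedge u$ is a split epimorphism of $K(m)$-modules. Hence $u$ induces an injection in $B$-cohomology, and $j$ is injective. Using \eqref{eq:bracket}, the centrality of $t$, (V3) and (V4), we find
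\[
\theta^*[j(b),j(b')]
=(bb'-b'b)\,t^2\cdot\overline{(u\wedge u)\delta}
=(bb'-b'b)\,t\cdot\overline{u\theta}
=\theta^*j(bb'-b'b).
\]
This proves iii).
\end{proof}

\begin{remark}
Suppose that $\E$ has a nonzero solution in $\End_F(F^{(I)})$. The resulting map $P(\E)\to Y(F,I)$ shows that some class in $[V,\Omega P(\E)]$ survives precomposition with every iterate of $\theta$. Thus $P(\E)$ is a $K(m)$-acyclic finite complex with nonzero $v_m$-periodic homotopy groups.
\end{remark}

\subsection{Universality}

We now write down systems whose solvability detects subfields. We use the notation $\ad(x)=[x,-]$.

\begin{definition}\label{def:base}
Let $\E_\emptyset$ be the following system in six variables:
\begin{align*}
h_1&=[a_1,b_1], & a_1&=[a_1,h_2], & b_1&=[h_2,b_1],\\
h_2&=[a_2,b_2], & a_2&=[a_2,h_1], & b_2&=[h_1,b_2].
\end{align*}
In $3\times3$ matrices over any field it has the \emph{standard solution}
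\[
a_1=E_{12},\quad a_2=E_{23},\quad b_1=E_{21},\quad b_2=E_{32},\quad
h_1=E_{11}-E_{22},\quad h_2=E_{22}-E_{33}.
\]
\end{definition}

\begin{definition}
For each prime $\ell>s$ choose a polynomial $f_\ell\in\ZZ[T]$ with $f_\ell(0)=1$ whose reduction modulo $p$ is irreducible of degree $\ell$. Let $S$ be a finite set of primes greater than $s$. We obtain $\E_S$ from $\E_\emptyset$ by adding, for each $\ell\in S$, three variables $y_\ell,e_\ell,z_\ell$ and three equations
\begin{align}
y_\ell&=[y_\ell,h_1],\label{eq:y}\\
f_\ell\bigl(\ad([y_\ell,b_2])\bigr)(e_\ell)&=0,\label{eq:e}\\
\bigl(1-\ad(h_2)\bigr)^s(z_\ell)&=[h_2,b_1]-[h_2,e_\ell].\label{eq:z}
\end{align}
The polynomials $f_\ell$ and $(1-T)^s$ have constant term $1$. Hence \eqref{eq:e} and \eqref{eq:z} express $e_\ell$ and $z_\ell$ as combinations of monomials of length at least two, and $\E_S$ is a system.
\end{definition}

\begin{lemma}\label{lem:vanish}
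A solution of $\E_S$ with $b_1=0$ is zero. Consequently, if $S\subseteq S'$, every nonzero solution of $\E_{S'}$ restricts to a nonzero solution of $\E_S$.
\end{lemma}

\begin{proof}
If $b_1=0$, we obtain successively $h_1=0$, then $a_2=b_2=0$, then $h_2=0$, and then $a_1=0$. The equations \eqref{eq:y}, \eqref{eq:e} and \eqref{eq:z} now read $y_\ell=e_\ell=z_\ell=0$.
\end{proof}

For a finite set $R$ of primes greater than $s$, let $F_R$ be the extension of $\FF_p$ of degree $\prod_{\ell\in R}\ell$, and put $Y_R=Y(F_R,\{1,2,3\})$. The polynomial $f_\ell$ has a root in $F_R$ if $\ell\in R$. If $\ell\notin R$, it is irreducible over $F_R$.

\begin{proposition}\label{prop:detect}
The system $\E_S$ has a nonzero solution in $\g(Y_R)$ if and only if $S\subseteq R$.
\end{proposition}

\begin{proof}
Suppose that $S\subseteq R$, and choose a root $\lambda_\ell\in F_R$ of $f_\ell$ for each $\ell\in S$. Extend the standard solution by
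\[
y_\ell=\lambda_\ell a_2,\qquad e_\ell=b_1,\qquad z_\ell=0.
\]
The equations \eqref{eq:y} and \eqref{eq:z} are clear. We have $[y_\ell,b_2]=\lambda_\ell h_2$, so the left-hand side of \eqref{eq:e} is $f_\ell(\lambda_\ell)b_1=0$. Applying the injection $j$ of Proposition \ref{prop:test} gives a nonzero solution in $\g(Y_R)$.

Conversely, take a nonzero solution in $\g(Y_R)$ and let $\ell\in S$. By Lemma \ref{lem:vanish} we have $b_1\neq0$. The operator $\phi=1-\ad(h_2)$ acts linearly on an $F_R$-vector space of dimension at most $s$, so $\ker\phi\cap\operatorname{im}\phi^s=0$. The equation $b_1=[h_2,b_1]$ says that $b_1\in\ker\phi$. If $e_\ell$ were zero, \eqref{eq:z} would give $b_1=\phi^s(z_\ell)$, which is impossible. Thus $e_\ell\neq0$.

By \eqref{eq:e}, the polynomial $f_\ell$ now has a nonconstant common factor over $F_R$ with the characteristic polynomial of $\ad([y_\ell,b_2])$. The latter has degree at most $s<\ell$. Hence $f_\ell$ is reducible over $F_R$, and so $\ell\in R$.
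\end{proof}

We can now prove the first half of the main theorem. The combinatorial step is a variant of the known representations of countable orders by finite sets of finite objects; compare \cite{HN}.

\begin{theorem}\label{thm:universal}
Let $(\Pi,\preceq)$ be a countable partially ordered set. There are $p$-complexes $A_q$ for $q\in\Pi$, of type $n$, bottom degree $k$ and uniformly bounded dimension, such that
\[
\nc{A_q}\leq\nc{A_{q'}}\quad\text{if and only if}\quad q\preceq q'.
\]
If $\Pi$ is finite, they can be chosen so that all the suspensions $\Sigma A_q$ are homotopy equivalent.
\end{theorem}

\begin{proof}
Enumerate $\Pi$ without repetition as $q_1,q_2,\dots$, and choose distinct primes $\ell_1,\ell_2,\dots$ greater than $s$. Put
\[
S_i=\{\ell_a : a\leq i,\ q_a\succeq q_i\}.
\]
Let $\mathcal F_i$ be the union, in disjoint sets of variables, of the systems $\E_{S_a}$ with $a\leq i$ and $q_a\preceq q_i$. It has a nonzero solution if and only if one of these constituents has one. We set $A_{q_i}=A(\mathcal F_i)$. The dimension of this complex is bounded in terms of $X$, $V$ and $N$ alone.

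Suppose that $q_i\preceq q_{i'}$, and that $\mathcal F_i$ has a nonzero solution in $\g(Y)$ for some periodic space $Y$. Then so does some $\E_{S_a}$ with $q_a\preceq q_i\preceq q_{i'}$. There are two cases:
\begin{itemize}
\item If $a\leq i'$, then $\E_{S_a}$ is a constituent of $\mathcal F_{i'}$.
\item If $a>i'$, then $S_{i'}\subseteq S_a$. By Lemma \ref{lem:vanish}, the constituent $\E_{S_{i'}}$ of $\mathcal F_{i'}$ has a nonzero solution.
\end{itemize}
In both cases $\mathcal F_{i'}$ has a nonzero solution in $\g(Y)$. Theorem \ref{thm:criterion} gives $\nc{A_{q_i}}\leq\nc{A_{q_{i'}}}$.

Suppose next that $q_i\not\preceq q_{i'}$, and let $Y=Y_{S_i}$. By Proposition \ref{prop:detect} the system $\mathcal F_i$ has a nonzero solution in $\g(Y)$. If $\mathcal F_{i'}$ had one as well, we would have $S_a\subseteq S_i$ for some $a$ with $q_a\preceq q_{i'}$. Since $\ell_a\in S_a$, this would imply $q_i\preceq q_a\preceq q_{i'}$, a contradiction. By Theorem \ref{thm:criterion}, the space $Y$ is therefore $A_{q_{i'}}$-null but not $A_{q_i}$-null.

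Finally, let $\Pi$ be finite. After making the systems quadratic, add variables with the equation $x=0$ until all of them have the same number of variables. By Theorem \ref{thm:criterion} this does not change the nullity classes, and it makes the suspensions homotopy equivalent.
\end{proof}

\begin{corollary}
For a nonempty set $J$ of primes greater than $s$, put $A_J=\bigvee_{\ell\in J}A(\E_{\{\ell\}})$. The classes $\nc{A_J}$ are pairwise distinct, and $\nc{\Sigma A_J}=\nc{\Sigma X}$ for all $J$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:detect} and Theorem \ref{thm:criterion}, the space $Y_{\{\ell\}}$ is $A_J$-null if and only if $\ell\notin J$. The second assertion follows by applying Theorem \ref{thm:bousfield} to each summand $\Sigma A(\E_{\{\ell\}})$.
\end{proof}

\subsection{Undecidability}

The next statement is a special case of Bokut's analogue of the Adian--Rabin theorem \cite{Bok74}. We include a short deduction from Theorem \ref{thm:bokut}.

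\begin{lemma}\label{lem:rabin}
No algorithm decides whether a finitely presented Lie algebra over $\FF_p$ is zero.
\end{lemma}

\begin{proof}
Let $L$ be as in Theorem \ref{thm:bokut}, with generators $x_1,\dots,x_r$, and let $w$ be a Lie polynomial in these generators. Define $L_w$ by adjoining to the presentation of $L$ the variables and equations of $\E_\emptyset$, further generators $g,g',y,z,y_i,z_i$ for $1\leq i\leq r$, and the relations
\begin{gather*}
b_1=[[g,w],g'],\qquad x_i=[y_i,y]-[z_i,z],\\
c=[c,h_1]\ \text{ for }c\in\{g,g',y_i,z_i\},\qquad
c=[h_1,c]\ \text{ for }c\in\{y,z\}.
\end{gather*}
It suffices to show that $L_w=0$ if and only if $w=0$ in $L$. If $w=0$, then $b_1=0$. By Lemma \ref{lem:vanish} all the variables of $\E_\emptyset$ vanish, and the displayed relations then kill the remaining generators.

Suppose that $w\neq0$. Let $U$ be the enveloping algebra of $L$, a domain of countably infinite dimension, and let $H=\bigoplus_{i\geq0}U$. Define operators on $H$ by
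\[
\gamma(u_0,u_1,\dots)=(0,u_0,u_1,\dots),\qquad
\xi_i(u_0,u_1,\dots)=(x_iu_1,x_iu_2,\dots).
\]
Let $L$ act on $H$ by left multiplication on the zeroth summand and by zero on the others. Then $x_i$ acts as $\xi_i\gamma-\gamma\xi_i$. The operator $w$ has infinite rank, so $\alpha w\beta=1$ for some $\alpha,\beta\in\End(H)$. Consider matrices over $\End(H)$ with rows and columns indexed by $0,1,2,3$. Use the standard solution of $\E_\emptyset$, and put
\begin{gather*}
x_i\mapsto x_iE_{00},\qquad g\mapsto\alpha E_{20},\qquad g'\mapsto\beta E_{01},\\
y_i\mapsto\xi_iE_{01},\qquad z_i\mapsto\gamma\xi_iE_{01},\qquad
y\mapsto\gamma E_{10},\qquad z\mapsto E_{10}.
\end{gather*}
These matrices satisfy all the relations, so $L_w\neq0$.
\end{proof}

A system has exactly one equation for each variable, whereas a presentation may have many more relations than generators. We cannot impose the extra relations, but we can force them to be central. For a perfect Lie algebra this is enough.

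\begin{lemma}\label{lem:balance}
From a finite presentation of a Lie algebra $L$ over $\FF_p$ with $L=[L,L]$ one can compute a system $\E$ with the following properties:
\begin{enumerate}
\item[i)] If $L\neq0$, then $\E$ has a nonzero solution in $L$.
\item[ii)] If $L=0$, then $\E$ has no nonzero solution in $\g(Y)$, for any periodic space $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L=[L,L]$, the linear parts of the relators span the space of generators. By linear algebra we find relations expressing each generator as a combination of monomials of length at least two. After adding generators as in Remark \ref{rmk:quadratic}, we have generators $x_1,\dots,x_r$, relations
\begin{equation}\label{eq:x}
x_i=\sum_{j,l}c_{ijl}[x_j,x_l],\qquad 1\leq i\leq r,
\end{equation}
and finitely many further relators. Using \eqref{eq:x}, we may assume that the further relators have no linear terms. We lift all coefficients to $\ZZ$.

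The system $\E$ consists of \eqref{eq:x} and, for each further relator $\omega$ and each $a\in\{1,\dots,r\}$, a separate set of new variables $\eta_1,\dots,\eta_r$ with equations
\begin{equation}\label{eq:eta}
\eta_j=\sum_{i,l}(c_{ijl}-c_{ilj})[x_l,\eta_i]+
\begin{cases}\omega(x)&\text{if }j=a,\\0&\text{if }j\neq a.\end{cases}
\end{equation}
The generators of $L$, together with $\eta_j=0$, solve $\E$. This proves i).

Consider now a solution in $\g(Y)$. Apply $\ad(x_j)$ to \eqref{eq:eta} and sum over $j$. By Proposition \ref{prop:lie} and \eqref{eq:x} we obtain
\begin{align*}
\sum_j[x_j,\eta_j]
&=\sum_{i,j,l}c_{ijl}\bigl([x_j,[x_l,\eta_i]]-[x_l,[x_j,\eta_i]]\bigr)+[x_a,\omega(x)]\\
&=\sum_i[x_i,\eta_i]+[x_a,\omega(x)].
\end{align*}
Hence $[x_a,\omega(x)]=0$ for all $a$ and $\omega$.

Let $\h\subseteq\g(Y)$ be the smallest subgroup which contains the $x_i$ and is closed under the bracket, and let $\mathfrak z$ be its centre. Each $\ad(c)$ is a derivation, so the elements $\omega(x)$ lie in $\mathfrak z$. Proposition \ref{prop:lie} also gives $[c,c]\in\mathfrak z$ for all $c\in\h$. Consequently $\h/(\mathfrak z+p\h)$ is a Lie algebra over $\FF_p$, even when $p=2$, and it is a quotient of $L$.

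If $L=0$, it follows that $\h/\mathfrak z$ is $p$-divisible. It is also annihilated by a power of $p$, so $\h=\mathfrak z$. Now \eqref{eq:x} gives $x_i=0$ for all $i$, and \eqref{eq:eta} gives $\eta_j=0$ for all $j$. This proves ii).
\end{proof}

\begin{theorem}\label{thm:undecidable}
No algorithm decides whether a $p$-complex $A$ of type $n$ and bottom degree $k$, given as a finite simplicial complex, satisfies $\nc A=\nc X$.
\end{theorem}

\begin{proof}
We first note that a finite simplicial model of $A(\E)$ can be computed from $\E$. The map $\rho$ of Construction \ref{con:P} is a composite, determined explicitly by the integers $c_{ijl}$, of wedges of inclusions, fold maps, constant maps, and four fixed maps. These four are $\Sigma\theta$, the composite of $\Sigma\delta$ with the Whitehead product $\Sigma(V\wedge V)\to\Sigma V\vee\Sigma V$, and the pinch and inversion maps of $\Sigma(S^N\wedge V)$. We fix once and for all rational polyhedral models of the spaces involved, and rational piecewise linear representatives of these four maps. A simplicial model of the mapping cone of $\rho$ is then computable.

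Suppose that an algorithm as in the statement exists, and let $L$ be a finitely presented Lie algebra over $\FF_p$. By linear algebra we can decide whether $L=[L,L]$. If this fails, then $L\neq0$. Otherwise we compute the system $\E$ of Lemma \ref{lem:balance}, and distinguish two cases:
\begin{itemize}
\item If $L=0$, then Theorem \ref{thm:criterion} gives $\nc{A(\E)}=\nc{X\vee C}=\nc X$.
\item If $L\neq0$, then $L$ acts faithfully on its enveloping algebra, so $\E$ has a nonzero solution in $\End(\FF_p^{(I)})$ for a countable set $I$. By Proposition \ref{prop:test} and Theorem \ref{thm:criterion}, the space $Y(\FF_p,I)$ is $X$-null but not $A(\E)$-null. Hence $\nc{A(\E)}\neq\nc X$.
\end{itemize}
We could therefore decide whether $L=0$, contradicting Lemma \ref{lem:rabin}.
\end{proof}

\subsection{Complexes of type one}\label{subsec:typeone}

We finish by showing that the hypothesis $n\geq2$ is necessary. Let $M_k=S^k\cup_pe^{k+1}$ for $k\geq2$. A space $Y$ is $M_k$-null if and only if multiplication by $p$ is injective on $\pi_kY$ and bijective on $\pi_iY$ for all $i>k$.

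\begin{proposition}\label{prop:typeone}
Let $A$ be a $p$-complex of type $1$ and bottom degree $k$. Then $\nc A=\nc{M_k}$.
\end{proposition}

\begin{proof}
Both complexes are $(k-1)$-connected, so it suffices to test nullity on $(k-1)$-connected spaces $Y$. The reduced cohomology of $A$ with coefficients in a uniquely $p$-divisible group vanishes. Hence, if $p$ acts bijectively on $\pi_iY$ for all $i>r$, obstruction theory gives
\[
\Map_*(A,Y)\simeq\Map_*(A,P_rY),
\]
where $P_r$ denotes the Postnikov section. For $r=k$ the right-hand side is the discrete set $\Hom(H_kA,\pi_kY)$. As $H_kA$ is a nonzero finite $p$-group, this set is a point if and only if $\pi_kY$ has no $p$-torsion. In particular every $M_k$-null space is $A$-null.

Conversely, let $Y$ be $A$-null. Then it is $\Sigma A$-null, and hence $M_{k+1}$-null by Theorem \ref{thm:bousfield}. Thus $p$ acts injectively on $\pi_{k+1}Y$ and bijectively on the higher homotopy groups, and $\Map_*(A,P_{k+1}Y)$ is contractible. The fibre over $0$ of the map from this space to the discrete set $\Hom(H_kA,\pi_kY)$ is $\Map_*(A,K(\pi_{k+1}Y,k+1))$, which is therefore contractible as well. It follows that
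\[
\Ext(H_kA,\pi_{k+1}Y)\subseteq H^{k+1}(A;\pi_{k+1}Y)=0.
\]
So $\pi_{k+1}Y$ is $p$-divisible, and $p$ acts bijectively on it. The first paragraph, applied with $r=k$, now shows that $\pi_kY$ has no $p$-torsion. Hence $Y$ is $M_k$-null.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ang} V.~Angeltveit, \emph{Uniqueness of Morava $K$-theory}, Compos. Math. 147 (2011), 633--648.

\bibitem{Ark} M.~Arkowitz, \emph{The generalized Whitehead product}, Pacific J. Math. 12 (1962), 7--23.

\bibitem{BC} A.~J.~Berrick and C.~Casacuberta, \emph{A universal space for plus-constructions}, Topology 38 (1999), 467--477.

\bibitem{Bok72} L.~A.~Bokut, \emph{Unsolvability of the word problem, and subalgebras of finitely presented Lie algebras} (Russian), Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 1173--1219.

\bibitem{Bok74} L.~A.~Bokut, \emph{Undecidability of certain algorithmic problems for Lie algebras} (Russian), Algebra i Logika 13 (1974), 145--152.

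\bibitem{Bou} A.~K.~Bousfield, \emph{Localization and periodicity in unstable homotopy theory}, J. Amer. Math. Soc. 7 (1994), 831--873.

\bibitem{Bro} E.~H.~Brown, \emph{Finite computability of Postnikov complexes}, Ann. of Math. 65 (1957), 1--20.

\bibitem{Bur} R.~Burklund, \emph{Multiplicative structures on Moore spectra}, arXiv:2203.14787.

\bibitem{Cha} W.~Chach\'olski, \emph{On the functors $CW_A$ and $P_A$}, Duke Math. J. 84 (1996), 599--631.

\bibitem{Dev} E.~S.~Devinatz, \emph{Small ring spectra}, J. Pure Appl. Algebra 81 (1992), 11--16.

\bibitem{DF} E.~Dror Farjoun, \emph{Cellular spaces, null spaces and homotopy localization}, Lecture Notes in Math. 1622, Springer, 1996.

\bibitem{Heu} G.~Heuts, \emph{Lie algebras and $v_n$-periodic spaces}, Ann. of Math. 193 (2021), 223--301.

\bibitem{HS} M.~J.~Hopkins and J.~H.~Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. 148 (1998), 1--49.

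\bibitem{HN} J.~Hubi\v{c}ka and J.~Ne\v{s}et\v{r}il, \emph{Universal partial order represented by means of oriented trees and other simple graphs}, European J. Combin. 26 (2005), 765--778.

\bibitem{LS} L.~Langsetmo and D.~Stanley, \emph{Nondurable $K$-theory equivalence and Bousfield localization}, $K$-Theory 24 (2001), 397--410.

\bibitem{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem{Nei} J.~Neisendorfer, \emph{Algebraic methods in unstable homotopy theory}, Cambridge University Press, 2010.

\bibitem{Rav} D.~C.~Ravenel, \emph{Localization with respect to certain periodic homology theories}, Amer. J. Math. 106 (1984), 351--414.

\end{thebibliography}

\end{document}
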